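# A Simple Algorithm for Distributed Entropy Monitoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stream of items arrives at $k$ sites, and a coordinator must know its Shannon entropy at every moment up to a factor $1\pm\epsilon$. Chen and Zhang [4] showed that $\tilde O(k/\epsilon^2+\sqrt k/\epsilon^3)$ bits of communication suffice. We give a short, self-contained proof of their theorem, including its space and time bounds, by reducing entropy to counting distinct keys. The algorithm has a single subroutine, which is never restarted, and one formula handles both high and low entropy. The same proof lowers the communication to $\tilde O(k+1/\epsilon^2)$ bits and the space per site to polylogarithmic.

## 1 Introduction

The entropy of network traffic is a standard signal for detecting anomalies. Traffic is observed at many places at once, so one wants to follow its entropy without shipping it all to a central server. The distributed monitoring model of Cormode, Muthukrishnan and Yi [7] makes this question precise.

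Arackaparambil, Brody and Chakrabarti [1] showed how to monitor whether the entropy crosses a fixed threshold. Chen and Zhang [4] showed how to track it continuously with relative error $\epsilon$, however small it is. Their proof carries the streaming algorithm of Chakrabarti, Cormode and McGregor [3] over to the distributed model. It maintains pairs of Alon–Matias–Szegedy (AMS) samples, attaches a randomized distributed counter to each, and bounds the number of times these counters restart. A second branch, for streams dominated by one element, needs a distributed heavy-hitter protocol, CountMin sketches and more counters.

We know of no other proof of their theorem. The sketch of Clifford and Cosma [5] and its one-shot distributed version by Jayaram and Woodruff [11] give additive error, which is not enough when the entropy is near zero.

The proof below uses none of these components. Its only outside tools are pairwise independent hashing, standard tail inequalities and one classical integral.

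**The Distributed Monitoring Model.** The input is a sequence of items from $[n]$, fixed in advance. Each item is seen by one of the sites $S_1,\dots,S_k$. Sites and coordinator exchange messages without delay, and a broadcast counts as $k$ messages. At a given moment, let $m\ge1$ be the number of items so far, $m_i$ the frequency of element $i$, and $p_i=m_i/m$. The entropy is
$$H=\sum_{i\in[n]}h(p_i),\qquad h(p)=p\ln(1/p),\quad h(0)=0 .$$
The base of the logarithm does not affect relative error. The coordinator *maintains a $(1+\epsilon,\delta)$-approximation* if, at each moment, its output satisfies $\Pr[|\hat H-H|>\epsilon H]\le\delta$. As in [4], we count the total communication, and the space and time used at a site.

**Our results.** Table 1 compares the main theorem of [4] with our Theorem 2. The approximation guarantee is the same, and each of our bounds is at least as good, logarithmic factors included. Our resource bounds hold in the worst case.

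| | communication (bits) | space per site (bits) | time per item |
|---|---|---|---|
| [4, Theorem 4] | $O\big((\frac{k}{\epsilon^2}+\frac{\sqrt k}{\epsilon^3})\log\frac1\delta\log^5N\big)$ | $O(\epsilon^{-2}\log\frac1\delta\log^3N)$ | $O(\epsilon^{-2}\log\frac1\delta\log^2N)$, amortized |
| Theorem 2 | $O(k\log^3N+\epsilon^{-2}\log^5N)$ | $O(\log^3N)$ | $O(\epsilon^{-2}\log\frac1\delta\log^2N)$ |

*Table 1: Maintaining a $(1+\epsilon,\delta)$-approximation to the entropy of a stream of at most $N$ items.*

**Technique Overview.** Replace each item $i$ by several keys $(i,u)$, where $u$ is random with probability proportional to $1/u$. Different occurrences of $i$ sometimes produce the same key. If $i$ has frequency $x$, the expected number of keys lost to such collisions is essentially proportional to $x\ln x$. So the number of items and the number of distinct keys determine the entropy up to a small additive error.

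For relative error, these counts should leave out the most frequent element. We do not track that element. The coordinator instead accepts only a fixed quota of sampled keys from each element. No single element can then fill the sample, and the element to leave out can be chosen at query time.

Several of these ideas come from earlier work.

- Mapping items to random keys, so that a distinct count measures a function of the frequencies, is due to Cohen [6], as is its analysis by a Laplace-type integral. Our Lemma 1 applies her method to $x\ln x$.
- Counting distinct keys by hashing them into geometric levels is due to Gibbons and Tirthapura [10]. Our Markov–Chebyshev analysis follows Bar-Yossef et al. [2].
- Stopping the flow of samples by a broadcast is as in Cormode et al. [8].
- Setting the most frequent element aside appears in [3, 4].

What we add is the quota, the choice of keys, and their combination.

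**Notations and conventions.** The stream has at most $N$ items, where $N$ is known in advance, and $1/N\le\epsilon,\delta\le1/20$. An element fits in a word of $O(\log N)$ bits. The algorithm and bounds of [4] rely on the same assumptions. Word operations take constant time, including finding a leading bit and drawing a uniform integer from a range. We may assume $k\le N$, since otherwise forwarding every item costs only $O(k\log N)$ bits. The notation $\tilde O$ hides powers of $\log N$.

Throughout, we use the parameters
$$L=\lceil c\log_2N\rceil,\qquad \eta=\frac{\epsilon}{30L},\qquad s=\Big\lceil\frac{256}{\eta^2}\Big\rceil .$$
Since $s=O(N^2L^2)$, we can fix the constant $c$ so that $2^L\ge\max\{n,\,kN,\,Ns^2\}$.

**Roadmap.** Section 2 presents the counting subroutine. Section 3 derives the entropy theorem from it, and Section 4 discusses consequences and open questions.

## 2 Distinct Sampling in Distributed Monitoring

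In this section the sites receive a stream of at most $2^L$ *keys* $(i,u)\in[n]\times[2^L]$. We call $i$ the *owner* of the key. For $z\in\{0,1,\dots,n\}$, consider the keys received so far whose owner is not $z$. Let $T_{-z}$ be their number with multiplicity, and $Z_{-z}$ the number of distinct ones. The choice $z=0$ excludes nothing. We want to estimate $Z_{-z}$ for a $z$ that is named only at query time.

### 2.1 Preliminaries

At the start, the coordinator broadcasts a random function $g$ from keys to $\{0,1\}^L$ whose values are uniform and pairwise independent. Such a function can be described in $O(L)$ bits and evaluated in constant time [9].

*Level* $0$ contains all keys. For $1\le\ell\le L$, level $\ell$ contains the keys whose hash value begins with $0^{\ell-1}1$. Thus a key lies in level $\ell$ with probability $2^{-\ell}$, and it lies in at most two levels.

### 2.2 The Algorithm

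The coordinator keeps a list $B_\ell$ for each level. Initially the lists are empty, no level is closed, and no owner is muted.

> **Algorithm 1: CountExcept**
>
> *A site, on receiving a key $(i,u)$.* For each level $\ell$ containing the key, send $(\ell,i,u)$, unless $\ell$ is closed or $i$ is muted at $\ell$.
>
> *The coordinator, on receiving $(\ell,i,u)$.*
> 1. Append $(i,u)$ to $B_\ell$, even if it is already there.
> 2. If $B_\ell$ has $2s$ entries, broadcast "close $\ell$".
> 3. Otherwise, if $i$ owns $s$ entries of $B_\ell$, broadcast "mute $i$ at $\ell$".
>
> *Query$(z)$.* Find the smallest $\ell$ such that $B_\ell$ has fewer than $s$ entries not owned by $z$. Return $2^\ell$ times the number of distinct keys among these entries. If there is no such $\ell$, return $0$.

### 2.3 The Analysis

**Theorem 1.** *At any fixed moment and for any fixed $z$, Query$(z)$ is within $\eta T_{-z}$ of $Z_{-z}$ with probability at least $3/4$. CountExcept uses $O((k+s)L^2)$ bits of communication, $O(L^2)$ bits of space per site, and $O(1)$ time per key.*

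*Proof.* **Correctness.** Write $T=T_{-z}$ and $Z=Z_{-z}$, and let $Y_\ell$ count those of the $Z$ distinct keys that lie in level $\ell$. Then $Y_0=Z$. By pairwise independence, $2^\ell Y_\ell$ has mean $Z$ and variance at most $2^\ell Z\le2^\ell T$.

Suppose the query selects level $\ell$. Then no owner other than $z$ has been muted at $\ell$. Since $z$ owns at most $s$ entries, $B_\ell$ has fewer than $2s$ entries, so the level is not closed either. Hence only keys of $z$ have been withheld from $B_\ell$, and the answer is exactly $2^\ell Y_\ell$.

Let $\ell^*\ge0$ be the smallest integer with $2^{-\ell^*}T\le s/8$, and note that $\ell^*\le L$. By Markov's inequality, with probability at least $7/8$, fewer than $s$ of the $T$ occurrences lie in level $\ell^*$. In that case the query selects a level $\ell\le\ell^*$.

Level $0$ gives the exact answer. If $\ell^*\ge1$, then $2^{\ell^*+1}<32T/s$ by minimality, and Chebyshev's inequality gives
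$$\sum_{\ell=1}^{\ell^*}\Pr\big[|2^\ell Y_\ell-Z|>\eta T\big]\le\frac{2^{\ell^*+1}T}{\eta^2T^2}<\frac{32}{\eta^2s}\le\frac18 .$$
So the query fails with probability at most $1/4$.

**Costs.** Each level causes at most $2s$ messages from the sites. It causes at most two broadcasts, because a second owner reaching $s$ entries closes the level. Every message has $O(L)$ bits. A site stores $g$ and, for each level, one flag and at most one muted owner. It handles at most two levels per key. $\square$

## 3 Shannon Entropy

For any $z\in[n]$, put
$$D=m-m_z,\qquad q=\frac Dm,\qquad C=\sum_{i\ne z}m_i\ln m_i ,$$
where $0\ln0=0$. Separating the term of $z$ in the definition of $H$ gives
$$H=h(1-q)+q\ln m-\frac Cm. \tag{1}$$
CountExcept estimates $m$ and $D$ if every item is given a key of its own. We now show how it can estimate $C$.

### 3.1 From Entropy to Distinct Keys

A *trial* picks $b$ uniformly from $\{0,\dots,L-1\}$ and then an integer $u$ uniformly from $[2^b,2^{b+1})$. It outputs $u$ with probability $2^b/u$, and otherwise outputs nothing. So each integer $1\le u<2^L$ is output with probability exactly $1/(Lu)$.

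Each item $i$ will make $s$ independent trials and produce the key $(i,u)$ for every output $u$. The expected number of distinct keys owned by an element of frequency $x$ is then
$$\phi(x)=\sum_{1\le u<2^L}\Big(1-\Big(1-\frac1{Lu}\Big)^{sx}\Big)\le sx .$$
Put $w=s/L$.

**Lemma 1.** *For every integer $0\le x\le N$,*
$$\big|x\phi(1)-\phi(x)-w\,x\ln x\big|\le2x .$$

*Proof.* The case $x=0$ is trivial, so let $x\ge1$. For $t\ge0$ define
$$\rho(t)=x(1-e^{-t})-(1-e^{-xt}).$$
We have $\rho(0)=0$ and $\rho'(t)=x(e^{-t}-e^{-xt})\in[0,x^2t]$. So $\rho$ is nondecreasing and $0\le\rho(t)\le\min\{x,\,x^2t^2/2\}$. Substituting $t=w/v$, integrating by parts, and using Frullani's integral $\int_0^\infty(e^{-t}-e^{-xt})\,dt/t=\ln x$, we get
$$\int_0^\infty\rho(w/v)\,dv=w\int_0^\infty\frac{\rho(t)}{t^2}\,dt=w\int_0^\infty\frac{\rho'(t)}{t}\,dt=w\,x\ln x .$$

On the other hand, $x\phi(1)-\phi(x)=\sum_{1\le u<2^L}\rho(t_u)$, where $t_u=-s\ln(1-\frac1{Lu})$. From $y\le-\ln(1-y)\le y/(1-y)$ we get $t_u\ge w/u$ for all $u$, and $t_u\le w/(u-1)$ for $u\ge2$. Since $\rho(w/v)$ is nonincreasing in $v$ and $\rho(t_1)\le x$,
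$$\int_1^{2^L}\rho(w/v)\,dv\ \le\ \sum_{1\le u<2^L}\rho(t_u)\ \le\ x+\int_0^\infty\rho(w/v)\,dv .$$
The integral on the left omits two ranges. The range $v<1$ contributes at most $x$. The range $v>2^L$ contributes at most $x^2w^2/2^{L+1}\le x$, because $2^L\ge Ns^2$. $\square$

### 3.2 The Algorithm

Write $m_{-i}=m-m_i$ for $i\in[n]$, and $m_{-0}=m$.

> **Algorithm 2: Tracking the Shannon entropy**
>
> Run the following independent copies of CountExcept.
> - There are $\kappa_1=\lceil18\ln(2(n+1)/\delta)\rceil$ *counting copies*. If the $j$-th item at site $S_a$ is $i$, each of them receives the key $(i,(a-1)N+j)$.
> - There are $\kappa_2=\lceil18\ln(2/\delta)\rceil$ *collision copies*. For each of them, every item $i$ makes $s$ fresh trials, and the copy receives $(i,u)$ for each output $u$.
>
> The coordinator computes its output as follows, without communication.
> 1. For $0\le i\le n$, let $\hat m_{-i}$ be the median of Query$(i)$ over the counting copies.
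> 2. Choose $z\in[n]$ minimizing $\hat m_{-z}$. Set $\hat m=\hat m_{-0}$ and $\hat D=\hat m_{-z}$. If $\hat m=0$, return $0$.
> 3. Let $\hat Z$ be the median of Query$(z)$ over the collision copies.
> 4. Set $\hat q=\min\{1,\hat D/\hat m\}$ and $\hat C=(\hat D\phi(1)-\hat Z)/w$.
> 5. Return $\hat H=h(1-\hat q)+\hat q\ln\hat m-\hat C/\hat m$.

The number $\phi(1)$ depends only on the parameters. Step 1 need not scan the universe, since $\hat m_{-i}=\hat m_{-0}$ for every $i$ that appears in no list.

### 3.3 The Analysis

**Theorem 2.** *Algorithm 2 maintains a $(1+\epsilon,\delta)$-approximation to the Shannon entropy. In the worst case it uses $O(k\log^3N+\epsilon^{-2}\log^5N)$ bits of communication, $O(\log^3N)$ bits of space per site, and $O(\epsilon^{-2}\log\frac1\delta\log^2N)$ time per item.*

**Correctness.** Fix a moment, and let $D,q,C$ refer to the element $z$ chosen in step 2. Lemma 2 shows that the estimates entering (1) are accurate, and Lemma 3 adds up their errors.

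**Lemma 2.** *With probability at least $1-\delta$,*

*(a) $|\hat m_{-i}-m_{-i}|\le\eta\,m_{-i}$ for all $0\le i\le n$, and*

*(b) $|\hat C-C|\le4\eta LD$.*

*Proof.* Suppose each of $\kappa$ independent estimates lies in a given interval with probability at least $2/3$. By Hoeffding's inequality, their median misses the interval with probability at most $e^{-\kappa/18}$.

In a counting copy all keys are distinct, so $T_{-i}=Z_{-i}=m_{-i}$. By Theorem 1 and a union bound over $i$, (a) fails with probability at most $\delta/2$.

Now condition on any outcome of the counting copies that satisfies (a). This fixes $z$ and does not affect the collision copies. In one collision copy we have $T_{-z}\le sD$, and $Z_{-z}$ has mean $\mu=\sum_{i\ne z}\phi(m_i)\le sD$.

The variable $Z_{-z}$ is a sum of indicators, one for each possible key. Indicators with different owners are independent. Two indicators with the same owner $i$ have nonpositive covariance: if a trial outputs the two values with probabilities $\alpha$ and $\beta$, then both keys are absent with probability
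$$(1-\alpha-\beta)^{sm_i}\le(1-\alpha)^{sm_i}(1-\beta)^{sm_i}.$$
Hence $\mathrm{Var}[Z_{-z}]\le\mu\le sD$. Chebyshev's inequality gives $\Pr[|Z_{-z}-\mu|>\eta sD]\le1/256$ when $D\ge1$, and this is trivial when $D=0$.

Applying Theorem 1 conditionally on the trials, we see that Query$(z)$ is within $2\eta sD$ of $\mu$ with probability at least $3/4-1/256>2/3$. Therefore $|\hat Z-\mu|\le2\eta sD$, except with probability $\delta/2$.

Finally, summing Lemma 1 over $i\ne z$ gives $|D\phi(1)-\mu-wC|\le2D$. Thus
$$w|\hat C-C|\le|\hat D-D|\,\phi(1)+|\hat Z-\mu|+2D\le3\eta sD+2D\le4\eta sD .$$
Dividing by $w=s/L$ gives (b). $\square$

**Lemma 3.** *If (a) and (b) hold, then $|\hat H-H|\le\epsilon H$.*

*Proof.* By (a), the choice of $z$, and the inequality $1-p\le\ln(1/p)$,
$$q\le\frac{1+\eta}{1-\eta}\min_{i\in[n]}(1-p_i)\le2\sum_{i\in[n]}p_i(1-p_i)\le2H. \tag{2}$$
If $q=0$, then $\hat q=\hat C=0$ and $\hat H=H=0$. So assume $q\ge1/N$, and put $\Delta=3\eta q$. By (a), $|\hat q-q|\le\Delta$. We compare the three terms of (1) with their estimates.

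For the first term, $|h'(p)|$ is at most $1+\ln(1/p)$, which decreases in $p$. Also $e^2/\Delta\le Ns\le2^L$. Hence
$$|h(1-\hat q)-h(1-q)|\le\int_0^\Delta\Big(1+\ln\frac1p\Big)dp=\Delta\ln\frac{e^2}{\Delta}\le3\eta Lq .$$
For the second term, $\ln m\le L$, $\hat q\le2q$ and $L\ge4$ give
$$|\hat q\ln\hat m-q\ln m|\le\Delta\ln m+\hat q\,\Big|\ln\frac{\hat m}{m}\Big|\le3\eta Lq+4\eta q\le4\eta Lq .$$
For the third term, (b) and $0\le C\le LD$ give
$$\Big|\frac{\hat C}{\hat m}-\frac Cm\Big|\le\frac{|\hat C-C|+\eta C}{\hat m}\le\frac{5\eta LD}{(1-\eta)m}\le6\eta Lq .$$
By (2), the total error is at most $13\eta Lq\le26\eta LH\le\epsilon H$. $\square$

**Costs.** We have $L=O(\log N)$ and $s=O(\epsilon^{-2}\log^2N)$. There are $\kappa_1+\kappa_2=O(\log N)$ copies of CountExcept, and each receives at most $Ns\le2^L$ keys. By Theorem 1, they communicate
$$O((k+s)\log^3N)=O(k\log^3N+\epsilon^{-2}\log^5N)$$
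bits in total and occupy $O(\log^3N)$ bits at each site. Keys are generated and processed one at a time, so a site needs only $O(1)$ further words. An item takes $O(\kappa_1+s\kappa_2)=O(\epsilon^{-2}\log\frac1\delta\log^2N)$ time. This proves Theorem 2. $\square$

## 4 Concluding Remarks

Replacing $\delta$ by $\delta/N$ in $\kappa_1$ and $\kappa_2$ makes the output correct at all moments simultaneously, with probability at least $1-\delta$. There are still $O(\log N)$ copies, so the communication and space bounds do not change.

Woodruff and Zhang [12] proved an $\Omega(k/\epsilon^2)$ lower bound for entropy when deletions are allowed. Chen and Zhang asked whether it also holds for insertion-only streams. Theorem 2 shows that it does not, once $k$ and $1/\epsilon$ both exceed a suitable power of $\log N$.

We have treated only the Shannon entropy of the whole stream. The paper [4] also has results on sliding windows and on the Tsallis entropy, and we leave open whether $\tilde O(k+1/\epsilon^2)$ bits suffice for those problems.
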